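\documentclass[leqno,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\W}{{\mathcal W}_1}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the weak error estimate for mean-field rank-based particle approximations of viscous scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Bencheikh and Jourdain: the Euler scheme with step $h$ for $N$ particles with rank-based drift approximates the associated viscous scalar conservation law with a bias ${\mathcal O}\left(\frac1N+h\right)$ in $L^1(\R)$. We first bound the time discretization error, by sorting, by a sum over the pairs of particles which exchange their order within a time step. We next show that the contribution of each pair telescopes in time. The argument only needs a finite first moment for the initial law, which improves on the original assumptions. It also recovers the strong error estimate in a few more lines.
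\end{abstract}

\section{Introduction}

When a diffusion nonlinear in the sense of McKean is approximated by $N$ interacting particles, the empirical measure fluctuates at scale $N^{-1/2}$, but its expectation is typically within $N^{-1}$ of the limit. Chassagneux, Szpruch and Tse \cite{CST} expand this bias in powers of $1/N$ for coefficients which are smooth in the space and measure variables. For uniformly elliptic equations, Chaudru de Raynal and Frikha \cite{CF} reach the order $1/N$ with H\"older continuous coefficients having two H\"older continuous linear functional derivatives. More recently, Arnese and Lacker \cite{AL} combine weak error techniques with the BBGKY hierarchy to get sharp rates of propagation of chaos.

We are concerned with a model whose drift is a discontinuous function of the position and the measure. Let $\sigma,T>0$, let $\Lambda:[0,1]\to\R$ be $C^1$ with derivative $\lambda$, and consider
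\begin{equation}\label{edsnl}
X_t=X_0+\sigma W_t+\int_0^t\lambda(F_s(X_s))\,ds,\qquad F_t(x)={\mathbb P}(X_t\le x),\qquad t\in[0,T],
\end{equation}
where $X_0$ has law $m$ and is independent of the Brownian motion $W$. We write $\mu_t$ for the law of $X_t$. The function $F$ is a weak solution of the conservation law $\partial_tF+\partial_x\Lambda(F)=\frac{\sigma^2}{2}\partial_{xx}F$.

For $h\in(0,T]$ let $\tau_s=\lfloor s/h\rfloor h$, and for $h=0$ let $\tau_s=s$. Given an $N$-dimensional Brownian motion $(W^1,\dots,W^N)$ independent of the initial positions, the particles evolve according to
\begin{equation}\label{part}
X^i_t=X^i_0+\sigma W^i_t+\int_0^t\lambda^N(r^i_{\tau_s})\,ds,\qquad
r^i_s=\sum_{j=1}^N\one_{\{X^j_s\le X^i_s\}},\qquad 1\le i\le N,
\end{equation}
where $\lambda^N(k)=N\left(\Lambda\left(\frac kN\right)-\Lambda\left(\frac{k-1}N\right)\right)$. For $h=0$ this is the system of Jourdain and Malrieu \cite{JM}, and for $h>0$ it is its Euler scheme. We set
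$$\mu^{N,h}_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad F^{N,h}_t(x)=\mu^{N,h}_t((-\infty,x]),$$
and drop the index $h$ when $t=0$. References for the well-posedness of \eqref{edsnl} and \eqref{part} are given in \cite[Section 1]{BJ}. Our arguments apply to any solutions.

For the Burgers equation, Bossy and Talay \cite{BT} bound the strong error $\E\|F^{N,h}_t-F_t\|_{L^1}$ of such a particle method by $C(N^{-1/2}+\sqrt h)$. The order $N^{-1/2}+h$ is due to Bossy and Jourdain \cite{BoJ} on a bounded interval and to Bossy \cite{Bo} on the line, for smooth data. In Theorem 2.6 of \cite{BJ}, Bencheikh and Jourdain obtain it for Lipschitz $\lambda$ and without smoothness of $m$. Their main result, Theorem 2.8 of \cite{BJ}, bounds the bias $\|\E[F^{N,h}_t]-F_t\|_{L^1}$ by a multiple of the initial bias plus $\frac1N+h$. We know of no other proof of this result, and our purpose is to give a simpler one.

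We keep the outer frame of \cite{BJ}. The mild formulations of $F$ and $F^{N,h}$ are compared, and a Taylor expansion of $\Lambda$ bounds the bias in terms of the mean square error. Most of the work in \cite{BJ} goes into the remainder ${\mathcal E}_t$ created by freezing the ranks over each time step. There, the order statistics are written as a reflected diffusion and ${\mathcal E}_t$ is split into six terms, one of them an integral against collision local times. The resulting $L^1$ bound uses the time regularity of $F$ and involves the strong error, which has to be estimated first. A separate $L^2$ bound relies on a dyadic decomposition in time.

We replace this whole analysis by the single inequality
$$\E\|{\mathcal E}_t\|_{L^1}\le Kh,$$
which holds whatever the initial positions. It follows from two short lemmas. The first one passes from the current ranks to the frozen ranks by exchanging neighbours, so that only pairs of particles remain. The second one bounds the contribution of a pair at time $s$ by $v(s)-v(\tau_s)$, with $v$ bounded and non-decreasing. Since ${\mathcal E}_t$ is bounded, the $L^2$ estimate is then immediate. The strong error is no longer needed to estimate the bias, and the tail conditions on $m$ that came with it disappear.

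The devices behind the two lemmas are classical. Sorting by transpositions is the usual proof of the rearrangement inequality, which is applied to rank-based particles in \cite{JM}. Looking at the particles which change order within a step is in the spirit of \cite{BoJ,Bo}, and we claim no priority for that idea. The second lemma rests on the discrete Tanaka formula. Our contribution is to apply this formula to a bounded transform of the gap between two particles, chosen so as to absorb the singularity of the heat kernel.

Section \ref{secres} contains the statements. The mild formulations are derived in Section \ref{secmild} and the proofs are completed in Section \ref{secproofs}. A Gr\"onwall inequality is proved in the appendix. No estimate from the works above is used.

\subsection*{Notation}
\begin{itemize}
\item $L_\Lambda=\sup_{[0,1]}|\lambda|$, and $L_\lambda$ is the Lipschitz constant of $\lambda$ when it has one. As $\lambda^N(k)$ is the mean of $\lambda$ over $[\frac{k-1}N,\frac kN]$, we have $|\lambda^N(k)|\le L_\Lambda$ and $|\lambda^N(k+1)-\lambda^N(k)|\le L_\lambda/N$.
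\item $\|\cdot\|_p$ is the norm of $L^p(\R)$ and $*$ is the convolution in space.
\item $\W$ is the Wasserstein distance of index one. On the line, it equals the $L^1$ distance between the cumulative distribution functions.
\item $G_t$ is the density of ${\mathcal N}(0,\sigma^2t)$, $G_t'$ its spatial derivative and $H_t(x)=\int_{-\infty}^xG_t(y)\,dy$. Since $G_t$ is unimodal, $\|G_t'\|_1=2\|G_t\|_\infty=\sqrt{2/(\pi\sigma^2t)}$. We set
$$\theta=\int_0^T\|G_t\|_\infty\,dt=\sqrt{\frac{2T}{\pi\sigma^2}},\qquad C_0=2\exp\left(\frac{8L_\Lambda^2T}{\sigma^2}\right).$$
\end{itemize}

\section{Main results}\label{secres}

\subsection{Initial positions}

As in \cite{BJ}, the initial positions are always of one of the following two kinds:
\begin{itemize}
\item i.i.d. with law $m$;
\item optimal deterministic, that is $X^i_0=F_0^{-1}\left(\frac{2i-1}{2N}\right)$ with $F_0^{-1}(u)=\inf\{x:F_0(x)\ge u\}$.
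\end{itemize}
Let $V=\int_\R F_0(x)(1-F_0(x))\,dx$, which is finite if and only if $m$ has a finite first moment. We need only the following facts, checked in Section \ref{secinit}.

\begin{prop}\label{propinit}
For both initializations and all $\rho\ge1$,
$$\E\|F^N_0-F_0\|_2^2\le\frac VN\qquad\mbox{and}\qquad\frac1N\sum_{i=1}^N\E|X^i_0|^\rho\le2\int_\R|x|^\rho m(dx).$$
\end{prop}

\subsection{Strong error and bias}

The first statement is Theorem 2.6 of \cite{BJ}. We obtain it as a by-product and make no further use of it.

\begin{thm}\label{thmstrong}
Let $\int_\R|x|^\rho m(dx)<\infty$ for some $\rho>1$. There is $C<\infty$ such that, for $h=0$ and all $N\in\N^*$,
$$\sup_{t\le T}\E\left[\W(\mu^{N,h}_t,\mu_t)\right]\le C\left(\E\left[\W(\mu^N_0,m)\right]+\frac1{\sqrt N}+h\right).$$
If $\lambda$ is Lipschitz continuous, this holds uniformly in $h\in[0,T]$.
\end{thm}

The main result concerns the mean measure $\E[\mu^{N,h}_t]$, whose cumulative distribution function is $\E[F^{N,h}_t]$.

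\begin{thm}\label{thmbias}
Let $\lambda$ be Lipschitz continuous and $\int_\R|x|\,m(dx)<\infty$. There is $C<\infty$, depending only on $\sigma,T,L_\Lambda,L_\lambda$, such that for both initializations
$$\forall N\in\N^*,\ \forall h\in[0,T],\qquad
\sup_{t\le T}\W\left(\E[\mu^{N,h}_t],\mu_t\right)\le C\left(\W\left(\E[\mu^N_0],m\right)+\frac{1+V}N+h\right).$$
\end{thm}

This contains Theorem 2.8 of \cite{BJ}. Indeed, that theorem assumes $\int_\R\sqrt{F_0(1-F_0)}\,dx<\infty$ in the i.i.d. case and $\sup_{x\ge1}x\int_x^\infty(F_0(-y)+1-F_0(y))\,dy<\infty$ in the deterministic case. The former condition implies $V<\infty$, and so does the latter, taken at $x=1$. Since $\E[\mu^N_0]=m$ for i.i.d. positions, we get in particular:

\begin{cor}
If $\lambda$ is Lipschitz continuous and the initial positions are i.i.d. and integrable, then $\sup_{t\le T}\W(\E[\mu^{N,h}_t],\mu_t)={\mathcal O}\left(\frac1N+h\right)$.
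\end{cor}

\section{Mild formulations}\label{secmild}

All the stochastic calculus that we need is in the next lemma.

\begin{lem}\label{lemito}
Let $Z_s=Z_0+\sigma B_s+\int_0^sb_u\,du$ be an It\^o process, with $B$ a Brownian motion and $b$ bounded. Let $t\in(0,T]$ and $x\in\R$. Then ${\mathbb P}(Z_t=x)=0$ and, for $s<t$,
\begin{equation}\label{ito}
H_{t-s}(x-Z_s)=H_t(x-Z_0)-\int_0^sG_{t-u}(x-Z_u)\,(\sigma\,dB_u+b_u\,du).
\end{equation}
The stochastic integral is a square integrable martingale on $[0,t]$, and \eqref{ito} holds a.s. for $s=t$ with left-hand side $\one_{\{Z_t\le x\}}$.
\end{lem}
\begin{proof}
The first claim follows from the Girsanov theorem. Since $\partial_tH=\frac{\sigma^2}2\partial_{xx}H$, It\^o's formula gives \eqref{ito}. This identity shows that the stochastic integral is bounded by $1+\theta\sup|b|$ on $[0,t)$, so that $\E\int_0^tG_{t-u}^2(x-Z_u)\,du<\infty$ by the It\^o isometry. It remains to let $s\uparrow t$ on the event $\{Z_t\neq x\}$.
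\end{proof}

The lemma applies to $X$, to each $X^i$ and to $(X^i-X^j)/\sqrt2$ for $i\ne j$. Hence, for each $s>0$, $F_s$ is continuous and the ranks $(r^1_s,\dots,r^N_s)$ a.s. form a permutation of $\{1,\dots,N\}$.

The following decomposition is the one of \cite[Section 3]{BJ}, derived here without reordering the particles.

\begin{prop}\label{propmild}
Let $\Delta_t=F^{N,h}_t-F_t$. For all $t\in(0,T]$ and $x\in\R$, almost surely,
\begin{equation}\label{mild}
\Delta_t(x)=G_t*\Delta_0(x)-\int_0^tG'_{t-s}*\left(\Lambda(F^{N,h}_s)-\Lambda(F_s)\right)(x)\,ds+R_t(x)+{\mathcal E}_t(x),
\end{equation}
where
\begin{align*}
R_t(x)&=-\frac\sigma N\sum_{i=1}^N\int_0^tG_{t-s}(x-X^i_s)\,dW^i_s,\\
{\mathcal E}_t(x)&=\frac1N\sum_{i=1}^N\int_0^t\left(\lambda^N(r^i_s)-\lambda^N(r^i_{\tau_s})\right)G_{t-s}(x-X^i_s)\,ds.
\end{align*}
Moreover, $\E[R_t(x)]=0$ and, for each measurable $w:\R\to\R_+$,
\begin{equation}\label{isom}
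\int_\R w(x)\,\E[R_t(x)^2]\,dx\le\frac{\sigma^2}{N^2}\sum_{i=1}^N\int_0^t\|G_{t-s}\|_\infty\,\E\left[G_{t-s}*w(X^i_s)\right]ds.
\end{equation}
\end{prop}
\begin{proof}
Let $0<s<t$. Since $F_s$ is continuous, the Stieltjes measure of $\Lambda(F_s)$ is $\lambda(F_s)\mu_s$. Since the particles are a.s. distinct, that of $\Lambda(F^{N,h}_s)$ is a.s. $\frac1N\sum_i\lambda^N(r^i_s)\delta_{X^i_s}$. Integration by parts gives
\begin{align*}
\E\left[\lambda(F_s(X_s))G_{t-s}(x-X_s)\right]&=G'_{t-s}*\Lambda(F_s)(x),\\
\frac1N\sum_{i=1}^N\lambda^N(r^i_s)G_{t-s}(x-X^i_s)&=G'_{t-s}*\Lambda(F^{N,h}_s)(x).
\end{align*}
We now use \eqref{ito} at $s=t$. Taking its expectation for $Z=X$, and its average over $i$ for $Z=X^i$, we get
\begin{align*}
F_t(x)&=G_t*F_0(x)-\int_0^tG'_{t-s}*\Lambda(F_s)(x)\,ds,\\
F^{N,h}_t(x)&=G_t*F^N_0(x)-\int_0^tG'_{t-s}*\Lambda(F^{N,h}_s)(x)\,ds+R_t(x)+{\mathcal E}_t(x).
\end{align*}
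The difference is \eqref{mild}. By Lemma \ref{lemito}, $R_t(x)$ is centered. The It\^o isometry and the inequality $G_{t-s}^2\le\|G_{t-s}\|_\infty G_{t-s}$ yield \eqref{isom}.
\end{proof}

The terms of \eqref{mild} other than $R_t(x)$ are jointly measurable in $(t,x,\omega)$. We work with the version of $R$ for which \eqref{mild} holds identically, which is then jointly measurable too.

\section{Proofs of the main results}\label{secproofs}

Both theorems rely on the following estimate, whose proof is given in Section \ref{seckey}.

\begin{prop}\label{propkey}
If $\lambda$ is Lipschitz continuous, then for all $N\in\N^*$, $h\in[0,T]$ and $t\in(0,T]$,
$$\E\|{\mathcal E}_t\|_1\le Kh,\qquad\mbox{where }K=2L_\Lambda+\frac{L_\lambda}2\left(1+2\sqrt2L_\Lambda\theta\right).$$
\end{prop}

For $p\in\{1,2\}$ and a random function $\phi$, let $[\phi]_p=(\E\|\phi\|_p^p)^{1/p}$. Since $|\Delta_t|\le1$,
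$$[\Delta_t]_2^2\le[\Delta_t]_1\le\E|X_t|+\frac1N\sum_{i=1}^N\E|X^i_t|,$$
which is bounded on $[0,T]$ when $m$ has a finite first moment. Applying Minkowski's and Young's inequalities to \eqref{mild}, we get
$$[\Delta_t]_p\le[\Delta_0]_p+[R_t]_p+[{\mathcal E}_t]_p+L_\Lambda\int_0^t\|G'_{t-s}\|_1[\Delta_s]_p\,ds.$$
By the Gr\"onwall inequality of Lemma \ref{lemgron},
\begin{equation}\label{stab}
\sup_{t\le T}[\Delta_t]_p\le C_0\left([\Delta_0]_p+\sup_{t\le T}[R_t]_p+\sup_{t\le T}[{\mathcal E}_t]_p\right).
\end{equation}

\subsection{The strong error: proof of Theorem \ref{thmstrong}}

We use \eqref{stab} with $p=1$. The last term vanishes if $h=0$ and is at most $Kh$ if $\lambda$ is Lipschitz. To estimate $R_t$, let $w(x)=1+|x|^\rho$. Then
$$\E\left[G_{t-s}*w(X^i_s)\right]=\E\left[w\left(X^i_s+\sigma(W^i_t-W^i_s)\right)\right]\le\E\left[w\left(|X^i_0|+\sigma|W^i_t|+L_\Lambda T\right)\right].$$
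By Proposition \ref{propinit}, the average over $i$ of the right-hand side is bounded uniformly in $N$ and $t\le T$. The Cauchy--Schwarz inequality and \eqref{isom} conclude the proof:
$$[R_t]_1^2\le\int_\R\frac{dx}{w(x)}\int_\R w(x)\,\E[R_t(x)^2]\,dx\le\frac CN.$$

\subsection{The bias: proof of Theorem \ref{thmbias}}

The choice $w=1$ in \eqref{isom} gives $[R_t]_2^2\le\sigma^2\theta/N$. By its definition, $|{\mathcal E}_t(x)|\le2L_\Lambda\theta$, so that $[{\mathcal E}_t]_2^2\le2L_\Lambda\theta Kh$ by Proposition \ref{propkey}. With Proposition \ref{propinit}, inequality \eqref{stab} for $p=2$ becomes
\begin{equation}\label{mse}
\sup_{t\le T}\E\|\Delta_t\|_2^2\le\varepsilon:=3C_0^2\left(\frac{V+\sigma^2\theta}N+2L_\Lambda\theta Kh\right).
\end{equation}
By Taylor's formula, $|\Lambda(F^{N,h}_s)-\Lambda(F_s)-\lambda(F_s)\Delta_s|\le\frac{L_\lambda}2\Delta_s^2$. As $\lambda(F_s)$ is deterministic, \eqref{mse} implies
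$$\left\|\E\left[\Lambda(F^{N,h}_s)-\Lambda(F_s)\right]\right\|_1\le L_\Lambda\|\E[\Delta_s]\|_1+\frac{L_\lambda}2\varepsilon.$$
We take the expectation of \eqref{mild}, which removes $R_t$, and then the $L^1$ norm. Since $\int_0^t\|G'_{t-s}\|_1\,ds\le2\theta$,
$$\|\E[\Delta_t]\|_1\le\|\E[\Delta_0]\|_1+Kh+L_\lambda\theta\varepsilon+L_\Lambda\int_0^t\|G'_{t-s}\|_1\|\E[\Delta_s]\|_1\,ds.$$
The left-hand side equals $\W(\E[\mu^{N,h}_t],\mu_t)$. It is at most $[\Delta_t]_1$, hence bounded on $[0,T]$. Lemma \ref{lemgron} gives
$$\sup_{t\le T}\W\left(\E[\mu^{N,h}_t],\mu_t\right)\le C_0\left(\W\left(\E[\mu^N_0],m\right)+Kh+L_\lambda\theta\varepsilon\right),$$
which is the claimed estimate.

\subsection{The time discretization error: proof of Proposition \ref{propkey}}\label{seckey}

The first lemma is deterministic. It reduces a change of ranks to the pairs whose order is reversed.

\begin{lem}\label{lemsort}
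Let $g_1,\dots,g_N\in L^1(\R)$ and let $r,q$ be permutations of $\{1,\dots,N\}$. Call a pair $\{i,j\}$ reversed if $(r_i-r_j)(q_i-q_j)<0$. Then
$$\left\|\sum_{i=1}^N\left(\lambda^N(r_i)-\lambda^N(q_i)\right)g_i\right\|_1\le\frac{L_\lambda}N\sum_{\{i,j\}\ \mathrm{reversed}}\|g_i-g_j\|_1.$$
\end{lem}
\begin{proof}
We argue by induction on the number of reversed pairs. There is nothing to prove if $r=q$. Otherwise $q\circ r^{-1}$ is not increasing, so there are $i,j$ with $r_j=r_i+1$ and $q_j<q_i$. Exchanging the values $r_i$ and $r_j$ changes the sum on the left by
$$\left(\lambda^N(r_i+1)-\lambda^N(r_i)\right)(g_i-g_j),$$
whose norm is at most $\frac{L_\lambda}N\|g_i-g_j\|_1$. As the two values are consecutive, the exchange removes $\{i,j\}$ from the set of reversed pairs and affects no other pair.
\end{proof}

The second lemma deals with one pair. It uses nothing about the drifts except that they are bounded.

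\begin{lem}\label{lempair}
Let $t,h\in(0,T]$ and $i\ne j$. Set $g^i_s=G_{t-s}(\cdot-X^i_s)$ and
$A^{ij}_s=\{(X^i_s-X^j_s)(X^i_{\tau_s}-X^j_{\tau_s})<0\}$. Then
$$\int_0^t\E\left[\|g^i_s-g^j_s\|_1\one_{A^{ij}_s}\right]ds\le\left(1+2\sqrt2L_\Lambda\theta\right)h.$$
\end{lem}
\begin{proof}
The process $Z=(X^i-X^j)/\sqrt2$ is as in Lemma \ref{lemito}, with $B=(W^i-W^j)/\sqrt2$ and $|b|\le\sqrt2L_\Lambda$. For $s<t$, let
$$M_s=1-2H_{t-s}(-Z_s)=\int_{-Z_s}^{Z_s}G_{t-s}(y)\,dy.$$
Then $|M_s|\le1$ and $M_s$ has the sign of $Z_s$, so that $A^{ij}_s=\{M_{\tau_s}M_s<0\}$. The Gaussian densities $g^i_s$ and $g^j_s$ cross halfway between their centers, at distance $|Z_s|/\sqrt2$ from each. Hence
\begin{equation}\label{tv}
\|g^i_s-g^j_s\|_1=2\int_{-|Z_s|/\sqrt2}^{|Z_s|/\sqrt2}G_{t-s}(y)\,dy\le2|M_s|.
\end{equation}
By \eqref{ito} with $x=0$, we have $dM_s=2G_{t-s}(Z_s)(\sigma\,dB_s+b_s\,ds)$. The drift of $M$ is therefore bounded in absolute value by $a(s)=2\sqrt2L_\Lambda\|G_{t-s}\|_\infty$. We define
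$$v(s)=\E|M_s|+\int_0^sa(u)\,du,\qquad\mbox{so that }0\le v(s)\le1+2\sqrt2L_\Lambda\theta.$$
For $0\le u\le s<t$,
$$2|M_s|\one_{\{M_uM_s<0\}}\le|M_s|-\sgn(M_u)M_s=|M_s|-|M_u|-\sgn(M_u)(M_s-M_u).$$
Since $\sgn(M_u)$ is known at time $u$, the martingale part of the last term has zero mean. Thus
\begin{equation}\label{tanaka}
\E\left[2|M_s|\one_{\{M_uM_s<0\}}\right]\le v(s)-v(u).
\end{equation}
In particular $v$ is non-decreasing, and we set $v(t)=\lim_{s\uparrow t}v(s)$. By \eqref{tv} and \eqref{tanaka} with $u=\tau_s$, the integral in the statement is at most
$$\int_0^t\left(v(s)-v(\tau_s)\right)ds\le h\sum_{k\ge0:\,kh<t}\Big(v\big(\min((k+1)h,t)\big)-v(kh)\Big)=h\,(v(t)-v(0)).$$
The bounds on $v$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
If $h=0$, then ${\mathcal E}_t=0$. Let $h>0$ and write
$${\mathcal E}_t=\int_0^te_s\,ds,\qquad e_s=\frac1N\sum_{i=1}^N\left(\lambda^N(r^i_s)-\lambda^N(r^i_{\tau_s})\right)g^i_s.$$
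For $s<h$, the frozen ranks are those of the initial positions, which may be tied, and we simply use $\|e_s\|_1\le2L_\Lambda$. For $h\le s<t$, the ranks at times $s$ and $\tau_s$ are a.s. permutations, and Lemma \ref{lemsort} gives
$$\|e_s\|_1\le\frac{L_\lambda}{N^2}\sum_{i<j}\|g^i_s-g^j_s\|_1\one_{A^{ij}_s}.$$
There are fewer than $N^2/2$ pairs. By Lemma \ref{lempair},
$$\E\|{\mathcal E}_t\|_1\le\int_0^t\E\|e_s\|_1\,ds\le2L_\Lambda h+\frac{L_\lambda}2\left(1+2\sqrt2L_\Lambda\theta\right)h,$$
and the right-hand side is $Kh$.
\end{proof}

\begin{remark}
For Lipschitz $\lambda$, both theorems also hold when the drift in \eqref{part} is $\lambda(r^i_{\tau_s}/N)$, the other dynamics considered in \cite{BJ}. One replaces $\lambda^N(r^i_{\tau_s})$ by $\lambda(r^i_{\tau_s}/N)$ in ${\mathcal E}_t$. Lemma \ref{lempair} and the bound $|{\mathcal E}_t|\le2L_\Lambda\theta$ are unaffected. Since $|\lambda^N(k)-\lambda(k/N)|\le\frac{L_\lambda}{2N}$, the only change is that $Kh$ becomes $Kh+\frac{L_\lambda T}{2N}$.
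\end{remark}

\subsection{The initial positions: proof of Proposition \ref{propinit}}\label{secinit}

In the i.i.d. case, $NF^N_0(x)$ is binomial with parameters $(N,F_0(x))$. Hence $\E[\Delta_0(x)^2]=F_0(x)(1-F_0(x))/N$, which gives the first bound. The second one is clear.

In the deterministic case, $X^i_0\le x$ if and only if $\frac{2i-1}{2N}\le F_0(x)$. So $NF^N_0(x)=\lfloor NF_0(x)+\frac12\rfloor$ is an integer nearest to $NF_0(x)$, that is
$$|F^N_0(x)-F_0(x)|\le\left|\frac kN-F_0(x)\right|\qquad\mbox{for every integer }k.$$
Squaring and averaging over $k$ with the above binomial law yields the first bound. The choices $k=0$ and $k=N$ yield $F^N_0\le2F_0$ and $1-F^N_0\le2(1-F_0)$. The second bound then follows from the formula
$$\int_\R|x|^\rho m(dx)=\rho\int_0^\infty x^{\rho-1}\left(F_0(-x)+1-F_0(x)\right)dx$$
and its analogue for $\mu^N_0$.

\appendix
\section{Appendix}

We include the standard proof of the singular Gr\"onwall inequality used above.

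\begin{lem}\label{lemgron}
Let $c\ge0$ and let $f:[0,T]\to\R_+$ be bounded and measurable. If
$$\forall t\in[0,T],\qquad f(t)\le c+L_\Lambda\int_0^t\|G'_{t-s}\|_1f(s)\,ds,$$
then $\sup_{t\le T}f(t)\le C_0c$.
\end{lem}
\begin{proof}
We may assume $L_\Lambda>0$. For $\kappa=8L_\Lambda^2/\sigma^2$,
$$L_\Lambda\int_0^\infty e^{-\kappa u}\|G'_u\|_1\,du=L_\Lambda\sqrt{\frac2{\sigma^2\kappa}}=\frac12.$$
The finite number $S=\sup_{t\le T}e^{-\kappa t}f(t)$ thus satisfies $S\le c+S/2$. Hence $f(t)\le2e^{\kappa T}c=C_0c$.
\end{proof}

\end{document}
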